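\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\Op}{\mathrm{Op}_h}
\newcommand{\WF}{\mathrm{WF}_h}
\newcommand{\Psic}{\Psi_h^{\mathrm{comp}}}
\newcommand{\CIc}{\mathcal C^\infty_{\mathrm c}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
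\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\numin}{\nu_{\min}}

\begin{document}
\title[Sharp resolvent estimates]{Sharp resolvent estimates near normally hyperbolic trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the semiclassical resolvent between dyadic shells around a normally hyperbolic trapped set of any codimension, assuming only continuity of the stable and unstable bundles. Near the real axis we obtain a non-trapping estimate of Agmon--H\"ormander type, with optimal weights and an optimal range of the spectral parameter. Below the axis we confine the resonances to explicit bands, and bound the resolvent at $\im z=-\gamma h$, outside the bands, by $h^{-1-\gamma/\numin-\ep}$. For $r$-normally hyperbolic trapping of codimension two, this exponent is optimal in every gap.
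\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how strongly one must localize away from a normally hyperbolic trapped set in order to see a non-trapping resolvent bound, and how this bound deteriorates below the real axis. Our main estimate is
\[
 \|\Pi_j(P-z)^{-1}\Pi_k\|\leq Ch^{-1}2^{(j+k)\gamma/\nu},\qquad \gamma=-\im z/h\geq0.
\]
Here $\Pi_j$ localizes to distance about $2^jh^{1/2}$ from the trapped set, and $\nu$ is any number below the minimal normal expansion rate.

Let $X$ be a closed $n$-dimensional manifold with a smooth density. Let $P\in\Psi_h^m(X)$, $m\geq0$, have an $h$-independent principal symbol which is elliptic at fiber infinity, has real part $p$, and has non-positive imaginary part (complex absorption). Let $\Sigma$ be the compact zero set of this symbol and $\varphi_t$ the flow of $\sH_p$, and put
\[
 K_\pm=\{\rho\colon\varphi_{\mp t}(\rho)\in\Sigma\text{ for all }t\geq0\},\qquad K=K_+\cap K_-.
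\]
We assume that $K\neq\emptyset$ and that the following conditions hold.
\begin{enumerate}[label=(A\arabic*),leftmargin=1.1cm]
\item $P=P^*$ microlocally near $K$.
\item In a neighborhood $O$ of $K$ there is a relatively closed symplectic submanifold $\Gamma$ of codimension $2d\geq2$ such that $\sH_p$ is tangent to $\Gamma$ and $K=\Gamma\cap p^{-1}(0)$.
\item Over $K$, the symplectic orthocomplement $\cN$ of $T\Gamma$ has a continuous invariant splitting $\cN=E^+\oplus E^-$ with $\|d\varphi_{\mp t}|_{E^\pm}\|\leq Ce^{-\nu t}$ for $t\geq0$ and some $\nu>0$.
\end{enumerate}
These are essentially the hypotheses of Nonnenmacher and Zworski \cite{NZ}, stated at one energy. The bundles $E^\pm$ are Lagrangian in $\cN$, hence dual to each other. Let $\numin$ be the supremum of the admissible $\nu$ in (A3). With $J_t=|\det d\varphi_t|_{E^+}|$, we define for $k=0,1,\ldots$
\begin{equation}\label{EqBands}
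 \Theta_k(t)=\sup_K J_t^{-1/2}\|d\varphi_t|_{E^-}\|^k,\qquad \gamma_k^\mp=-\lim_{t\to\pm\infty}t^{-1}\log\Theta_k(t).
\end{equation}
The limits exist by submultiplicativity, and $\gamma_k^-\geq(k+\frac d2)\numin$. We call the intervals $[\gamma_k^-,\gamma_k^+]$ \emph{bands}. For $d=1$ they are $[(k+\frac12)\numin,(k+\frac12)\nu_{\max}]$, where $\nu_{\max}$ is the maximal normal expansion rate. Throughout, $R(z)=(P-z)^{-1}$ and $\gamma=-\im z/h$.

For $d=1$ and smooth stable and unstable manifolds, Wunsch and Zworski \cite{WZ} proved that $\|R(z)\|\leq Ch^{-1}\log h^{-1}$ for real $z$; this is sharp by \cite{BBR}. Datchev and Vasy \cite{DV1,DV2} showed that cutting off a neighborhood of $K$ on both sides removes the logarithm, and that a cutoff on one side replaces it by its square root. Hintz and Vasy \cite[Theorem~1.1]{HV} replaced the cutoffs by operators vanishing to first order at $\Gamma$. In the setting of \cite{WZ} they proved
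\begin{equation}\label{EqHV}
 \|u\|_{\cH_{h,\Gamma}}\leq Ch^{-1}\|(P-z)u\|_{\cH_{h,\Gamma}^*},\qquad \im z=\cO(h^2),
\end{equation}
in normally isotropic spaces which we recall below. For the Schwarzschild metric, local energy estimates with logarithmically degenerate weights are due to Marzuola, Metcalfe, Tataru and Tohaneanu \cite{MMTT}.

Below the real axis, \cite{NZ} gives $\|R(z)\|\leq Ch^{-1-c_0\gamma}\log h^{-1}$ for $0\leq\gamma\leq\gamma_0^--\ep$, with an unspecified constant $c_0$. For $d=1$ and smooth orientable stable and unstable manifolds, Dyatlov \cite{D2} proved the bound $o(h^{-2})$ in this gap. Assuming also $r$-normal hyperbolicity for large $r$, he obtained the deeper gaps \cite{D1,D2}, with the bound $\cO(h^{-k-2})$ between the bands $k-1$ and $k$, and he noted that this improves to $\cO(h^{-k-1})$ for $\gamma<k\numin$. Among more recent estimates for smooth stable and unstable manifolds, that of Jia \cite{J} has an arbitrarily small loss for symmetric operators, that of Amar \cite{Am} takes place in coisotropic spaces, and that of Hintz \cite[Theorem~9.28]{H} has a loss which interpolates between zero and one power of $h$. For contact Anosov flows, bands of the form \eqref{EqBands} were found by Faure and Tsujii \cite{FT}. Lower bounds in terms of a Lyapunov exponent were proved for Schr\"odinger operators by Dyatlov and Waters \cite{DW}.

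To state our result, fix finitely many self-adjoint $Q_i\in\Psi_h^0(X)$ with $h$-independent principal symbols $q_i$. We require that near $K$ the $q_i$ vanish on $\Gamma$ and their differentials span its conormal bundle, and that $\ell:=\sum q_i^2>0$ on $\Sigma\setminus K$. Put
\[
 L=1+h^{-1}\sum_iQ_i^2,\qquad \Pi_j=1_{[4^j,4^{j+1})}(L),\quad 0\leq j\leq j_h,
\]
where $j_h$ is the largest integer with $4^{j_h}\leq\|L\|$; thus $4^{j_h}\asymp h^{-1}$. In analogy with \cite{AH}, let
\[
 \|u\|_{\cB}=\sum_j\|\Pi_ju\|,\qquad\|u\|_{\cB^*}=\sup_j\|\Pi_ju\|.
\]
The norm in \eqref{EqHV} is $\|u\|_{\cH_{h,\Gamma}}=\|(hL)^{1/2}u\|\leq C\|u\|_{\cB^*}$.

\begin{thm}\label{ThmMain}
Assume (A1)--(A3). Let $0<\nu<\numin$, and let $\cI\subset\R$ be compact and disjoint from all bands. Then there are $C,\delta,h_0>0$ such that for $h<h_0$, $|\re z|\leq\delta$ and $\gamma\in\cI$, the operator $P-z\colon H_h^m\to L^2$ is invertible and
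\begin{equation}\label{EqMain}
 \|\Pi_jR(z)\Pi_k\|\leq Ch^{-1}2^{(j+k)\max(\gamma,0)/\nu}\qquad\text{for all }j,k.
\end{equation}
In particular, for any fixed $C_0$,
\begin{equation}\label{EqAH}
 \|u\|_{\cB^*}\leq Ch^{-1}\|(P-z)u\|_{\cB},\qquad -\frac{C_0h}{\log h^{-1}}\leq\im z\leq C_0h,
\end{equation}
and for $0\leq\gamma\in\cI$,
\begin{equation}\label{EqL2}
 \|R(z)\|\leq Ch^{-1-\gamma/\nu}\min(\gamma^{-1},\log h^{-1}).
\end{equation}
\end{thm}

For weights $\Omega=\sum\omega_j\Pi_j$ and $\Omega'=\sum\omega'_j\Pi_j$, the estimate \eqref{EqAH} gives
\begin{equation}\label{EqWeights}
 \|\Omega R(z)\Omega'\|\leq Ch^{-1}\|\omega\|_{\ell^2}\|\omega'\|_{\ell^2}.
\end{equation}
The choice $\omega_j=\omega_j'=2^jh^{1/2}$ is \eqref{EqHV}. Replacing one or both weights by $1$ gives the bounds of \cite{DV2} and \cite{WZ}. Moreover, a weight which vanishes at $\Gamma$ only like $|\log\operatorname{dist}(\cdot,\Gamma)|^{-\alpha}$, $\alpha>\frac12$, already yields a non-trapping bound. For $d=1$, the estimate \eqref{EqL2} improves $o(h^{-2})$ to $o(h^{-3/2})$ in the first gap.

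In Theorem~\ref{ThmLower} we prove converse statements, assuming $dp\neq0$ on $K$. Square summability in \eqref{EqWeights} is necessary for slowly varying weights, and even \eqref{EqHV} fails once $\gamma\log h^{-1}\to\infty$. If $d=1$ and the expansion rate along $\Gamma$ is at most $\numin$, as it is for $r$-normally hyperbolic trapping, then
\[
 \|R(-i\gamma h)\|=h^{-1-\gamma/\numin+o(1)}\qquad\text{for every $\gamma\geq0$ outside the bands}.
\]
We do not claim that the exponent is optimal for all other trapped sets, nor that \eqref{EqMain} holds with $\nu=\numin$. We also do not treat the b-setting of \cite[\S3]{HV}.

The proof of Theorem~\ref{ThmMain}, given in Section~\ref{SecUpper}, uses only the standard semiclassical calculus, as does \cite{HV}. We work at the scale $h^{1/2}$, as in \cite{WZ,NZ,FT}, but our commutants are functions of a single self-adjoint operator, in the spirit of Mourre theory \cite{Mo}. The bands appear when one differentiates along the unstable directions. This idea is taken from \cite{D2}; we implement it with continuous coefficients.

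\section{Semiclassical resolvent estimates in strips}\label{SecUpper}

\subsection{Notation and standard facts}

We refer to \cite{Z} and \cite[Appendix~E]{DZ} for semiclassical analysis. All bounds are uniform for small $h$.

\begin{itemize}[leftmargin=0.8cm]
\item We write $\sigma(B)$ for the principal symbol, $\WF'(B)$ for the microsupport, and $\Psic$ for the compactly microlocalized operators. For $B\in\Psi^0_h$ one has $\|B\|\leq\sup|\sigma(B)|+o(1)$, and $\re B\geq-Ch$ if $\sigma(B)\geq0$ (the sharp G\r{a}rding inequality).
\item If $B\in\Psic$ is self-adjoint and $F$ ranges over a bounded subset of $\CIc(\R)$, then $F(B)$ is bounded in $\Psi_h^0$ and has principal symbol $F(\sigma(B))$. It equals $1$ microlocally wherever $F=1$ near the value of $\sigma(B)$.
\item Let $B,B',B''\in\Psic$, and suppose that the backward flow takes each point of $\WF'(B)$ to the elliptic set of $B''$, within the elliptic set of $B'$. For bounded $z$ with $\im z=\cO(h)$, \emph{propagation of singularities} gives
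\[
 \|Bu\|\leq Ch^{-1}\|B'(P-z)u\|+C\|B''u\|+\cO(h^\infty)\|u\|.
\]
\item We shrink $O$ so that (A1) holds on $O$ and the $q_i$ generate the ideal of $\Gamma$ there. We fix a self-adjoint $P_0\in\Psic$, equal to $P$ microlocally near $K$, with principal symbol $p_0=\chi_0\psi_0(p)p$. Here $\chi_0\in\CIc(O)$ equals $1$ near $K$, while $\psi_0$ equals $1$ near $0$ and has such small support that $\supp d\chi_0\cap\supp\psi_0(p)$ misses $\Gamma$. The flow $\tilde\varphi_t$ of $\sH_{p_0}$ then preserves $\Gamma$. We put
\[
 U(t)=e^{-itP_0/h},\qquad T(t)=U(-t)TU(t),\qquad\sD T=\tfrac ih[P_0,T].
\]
\item $\cH^s$ denotes $L^2$ with the norm $\|u\|_s=\|L^{s/2}u\|$. An operator $T$ which is bounded on $\cH^1$ and $\cH^{-1}$ satisfies $\|\Pi_jT\Pi_k\|\leq C2^{-|j-k|}$, so it is bounded on $\cB$ and $\cB^*$.
\item Let $Z_i=h^{-1/2}Q_i$, and write $Z^\alpha=Z_{\alpha_1}\cdots Z_{\alpha_l}$ for a word $\alpha$ of length $|\alpha|=l$. The class $\cD^k$ consists of the operators $\sum_{|\alpha|\leq k}B_\alpha Z^\alpha$ with $B_\alpha\in\Psi_h^0$.
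\end{itemize}

\subsection{The function spaces}

\begin{lemma}\label{LemCalc}
Let $s,s'\in\R$ and $B\in\Psi_h^0$.
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item We have $\cD^k\cD^l\subset\cD^{k+l}$, and $[\cD^k,\cD^l]\subset\cD^{k+l-2}$ if $k+l\geq2$. Elements of $\cD^k$ are bounded $\cH^{s+k}\to\cH^s$, and $\|u\|_k\asymp\sum_{|\alpha|\leq k}\|Z^\alpha u\|$.
\item $L^kBL^{-k}=B+\cO(h^{1/2})_{L^2\to L^2}$ for $k\in\mathbb Z$, and $\|B\|_{\cH^s\to\cH^s}\leq\sup|\sigma(B)|+o(1)$.
\item If $B\in\Psic$ and $\ell>0$ on $\WF'(B)$, then $\|B\|_{\cH^s\to\cH^{s'}}\leq Ch^{(s-s')/2}$. In particular $B\colon L^2\to\cB$ is bounded.
\item If $T\in\cD^2$ is self-adjoint, then $\|e^{itT}\|_{\cH^s\to\cH^s}\leq e^{C_s|t|}$.
\item Locally uniformly in $t$, we have $Z_i(t)\in\cD^1$, and $U(t)$ is bounded on $\cH^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $[Z_i,Z_j]$, $h^{-1/2}[Z_i,B]$, $h^{-1}[B,B']$ and $h^{1/2}Z_i$ lie in $\cD^0$. This gives the inclusions in (a), the invariance of $\cD^k$ under adjoints, and $[B,\cD^k]\subset h^{1/2}\cD^{k-1}$ for $k\geq1$. The operator $L^k-\sum_{|\alpha|=k}(Z^\alpha)^*Z^\alpha$ lies in $\cD^{2k-2}$, so it is a sum of products $T^*T'$ with $T,T'\in\cD^{k-1}$. The equivalence of norms follows by induction. It gives the mapping properties of $Z_i$ and $B$ for integers $s\geq0$, and duality and interpolation give them for all $s$.

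For (b), write $L^kBL^{-k}-B=[L^k,B]L^{-k}$ for $k\geq0$, take adjoints, and interpolate. In (c), $hL\in\Psi_h^0$ is elliptic on $\WF'(B)$, so for every $k$ we have $B=(hL)^kB_k(hL)^k+\cO(h^\infty)$ with $B_k$ bounded. In (d), $i[T,L^k]\in\cD^{2k}$ is bounded by $CL^k$ as a quadratic form; apply Gronwall's inequality, duality and interpolation. Finally, $q_i\circ\tilde\varphi_t-q_i\in\CIc(O)$ vanishes on $\Gamma$, so it is a combination of the $q_j$ with smooth coefficients. Egorov's theorem and (a) now give (e).
\end{proof}

\begin{lemma}\label{LemAway}
Let $B\in\Psi_h^0$ satisfy $\WF'(B)\cap K_+=\emptyset$, and let $\chi\in\Psic$ equal $1$ microlocally near $K$. Let $s\geq0$, and let $\cX$ be $\cH^s$ or $\cB$. If $|\re z|$ is small, $\im z=\cO(h)$ and $f=(P-z)u$, then up to errors $\cO(h^\infty)\|u\|$,
\begin{align}
 \|Bu\|_\cX&\leq Ch^{-1}\|f\|_\cX,\label{EqIn}\\
 \|(1-\chi)u\|&\leq Ch^{-1}\|f\|+Ch^{1/2}\|\chi u\|_1,\label{EqOut}\\
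 \|(1-\chi)u\|_{-s}&\leq C\|f\|+Ch^{s/2}\|u\|.\label{EqOut2}
\end{align}
\end{lemma}

\begin{proof}
Split $B$, or $1-\chi$, into a part microsupported off $\Sigma$ and a part microsupported very near a compact subset of $\Sigma\setminus K$, where $\ell>0$. The first part is handled by an elliptic parametrix, which is bounded on $\cX$. For the second part, \eqref{EqOut2} is Lemma~\ref{LemCalc}(c).

A backward trajectory from $\Sigma\setminus K_+$ reaches the complement of $\Sigma$ within $\{\ell>0\}$. So propagation of singularities applies with $\WF'(B')\subset\{\ell>0\}$, and with $B''u$ controlled by ellipticity. Lemma~\ref{LemCalc}(c), used on both sides, turns the resulting $L^2$ estimate into \eqref{EqIn}. A backward trajectory from $K_+\setminus K$ reaches a point where $\ell>0$ and $\chi=1$ microlocally. There we can take $B''$ with $\|B''u\|\leq Ch^{1/2}\|\chi u\|_1+\cO(h^\infty)\|u\|$, which proves \eqref{EqOut}.
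\end{proof}

\subsection{The positive commutator estimate}\label{SubsecComm}

Fix $0<\nu<\numin$. By (A3), if $t_*$ is large, the Hessian of
\[
 e^{-2\nu t_*}(\ell\circ\tilde\varphi_{t_*}+\ell\circ\tilde\varphi_{-t_*})-2\ell
\]
is positive definite on $\cN$ over $K$. This function vanishes to second order on $\Gamma$. Hence it is non-negative on a neighborhood $O_1\subset O$ of $K$, on which we may also assume that $P=P_0$ microlocally. Define self-adjoint elements of $\cD^2$ by
\[
 A_\pm=\int_0^{t_*}e^{-2\nu t}L(\pm t)\,dt,\qquad A=A_+-A_-,\qquad S=A_++A_-.
\]
Then $S\asymp L$ as quadratic forms, and integration by parts gives
\begin{equation}\label{EqDA}
 \sD A-2\nu S=e^{-2\nu t_*}\bigl(L(t_*)+L(-t_*)\bigr)-2L.
\end{equation}
The principal symbol $a$ of $hA\in\Psic$ therefore satisfies
\begin{equation}\label{EqEscape}
 |a|\leq C\ell,\qquad\sH_pa\geq\max(2\nu|a|,c\ell)\qquad\text{on }O_1.
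\end{equation}
We also have
\begin{equation}\label{EqAbsA}
 |A|\leq S+C.
\end{equation}
Indeed, for self-adjoint $T,T'\in\cD^1$ we have $T^2T'^2-(T'T)^*(T'T)=T[T,T'^2]\in\cD^2$. Since $A_\pm$ are integrals of sums of such squares, $S^2-A^2=2(A_+A_-+A_-A_+)\geq-CL$. Thus $A^2\leq(S+C)^2$, and the square root is operator monotone.

Our commutants will be functions of $Y=A/M$, where $M\geq1$ is large. Call a function $\eta$ \emph{admissible} if it is positive on $\R$, holomorphic and non-vanishing near the strip $|\im y|\leq\frac12$, and satisfies $|\eta'/\eta|\leq C\la y\ra^{-1}$ on this strip.

\begin{lemma}\label{LemComm}
Let $\eta$ be admissible, $F'=-\eta^2$ and $s\in\R$, and let $T$ satisfy $[A,T]\in\cD^k$. For $M\geq M_0$, with $M_0$ independent of $h$,
\begin{gather}
 [T,F(Y)]=-M^{-1}\eta(Y)\bigl([T,A]+\mathsf E\bigr)\eta(Y),\label{EqChain}\\
 \eta(Y)T\eta(Y)^{-1}=T+\mathsf E',\label{EqConj}
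\end{gather}
where $\mathsf E,\mathsf E'\colon\cH^{s+k}\to\cH^s$ have norm at most $C/M$. If $|\eta|\leq C\la y\ra^{l-1}$ for an integer $l\geq0$, then $\eta(Y)\colon\cH^{s+2l}\to\cH^s$ is bounded uniformly in $M\geq M_0$.
\end{lemma}

\begin{proof}
We use double operator integrals. If $\kappa(y,y')=\iint\hat\kappa(t,t')e^{ity+it'y'}dt\,dt'$ with $\hat\kappa\in L^1$, put
\[
 \kappa\{T\}=\iint\hat\kappa(t,t')e^{itY}Te^{it'Y}dt\,dt'.
\]
This depends only on $\kappa$ near the compact set $(\operatorname{spec}Y)^2$, so it extends to all smooth $\kappa$. It is multiplicative in $\kappa$, and $\kappa=g(y)\tilde g(y')$ gives $g(Y)T\tilde g(Y)$. Thus $\mathsf E=(\kappa_1-1)\{[T,A]\}$ and $\mathsf E'=(\kappa_2-1)\{T\}$, where
\[
 \kappa_1=\int_0^1\frac{\eta(\theta y+(1-\theta)y')^2}{\eta(y)\eta(y')}\,d\theta,\qquad\kappa_2=\frac{\eta(y)}{\eta(y')}.
\]
Admissibility gives $|\eta(y)/\eta(y')|\leq C\la y-y'\ra^C$, and then $|\partial_{y'}\kappa_i|\leq C\la y\ra^{-1}\la y-y'\ra^C$, on the product of the strips. Since $\kappa_i(y,y)=1$, for a large integer $N$ we can write
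\[
 \kappa_i-1=\beta_i\cdot(4+(y-y')^2)^N(y-y'),\qquad|\beta_i|\leq C\la y\ra^{-1}\la y-y'\ra^{-1},
\]
with $\beta_i$ holomorphic. This bound is square integrable. Shifting contours and using Plancherel's theorem and the Cauchy--Schwarz inequality, we get $e^{(|t|+|t'|)/4}\hat\beta_i\in L^1$. By Lemma~\ref{LemCalc}(d), for large $M$ the map $\beta_i\{\cdot\}$ is therefore bounded on operators $\cH^{s+k}\to\cH^s$. On the other hand, $(4+\ad_Y^2)^N\ad_Y$ maps both $T$ and $[T,A]$ into $M^{-1}\cD^k$. This proves the bounds on $\mathsf E$ and $\mathsf E'$. For the last claim, apply the same argument in one variable to $(y+i)^{-l}\eta(y)$, and note that $(Y+i)^l\in\cD^{2l}$.
\end{proof}

Next we choose a cutoff whose derivative has a favorable sign on $K_+$. The compact sets $\varphi_{-t}(K_+)$ decrease to $K$. Hence there is a neighborhood $O_2\subset O_1$ of $K$ such that backward trajectories from $K_+\cap O_2$ stay in $O_1$ and tend to $K$. By \eqref{EqEscape}, $a>0$ on $(K_+\setminus K)\cap O_2$. Take $0\leq\chi_1\in\CIc(O_2)$ equal to $1$ near $K$. Take a non-increasing $\psi\geq0$ which equals $1$ near $(-\infty,0]$ and vanishes near $a(K_+\cap\supp d\chi_1)$. From now on, $\chi=\Op(\chi_1\psi(a))$. Since
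\[
 \sH_p(\chi_1\psi(a))=\chi_1\psi'(a)\sH_pa+\psi(a)\sH_p\chi_1,
\]
we can write $\sD\chi=B_++B_-$ with $B_\pm\in\Psic$ and
\[
 \sigma(B_+)\leq0,\qquad\WF'(B_+)\subset O_1\cap\{a>0\},\qquad\WF'(B_-)\cap K_+=\emptyset.
\]

\begin{prop}\label{PropPos}
Let $\eta$ be admissible, let $F$ be real on $\R$ with $F'=-\eta^2$, and let $\nu'<\nu$. Uniformly for large $M$, and with $v=\eta(Y)\chi u$,
\begin{equation}\label{EqPos}
 -\la\sD F(Y)\chi u,\chi u\ra\geq M^{-1}\bigl(2\nu'\la Sv,v\ra-C\|v\|^2\bigr)-\cO(h^\infty)\|u\|^2.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{EqChain} with $T=iP_0/h$, the left hand side is at least $M^{-1}(\la(\sD A)v,v\ra-CM^{-1}\|v\|_1^2)$. Let $\chi'\in\Psic$ be microsupported in $O_1$ and equal to $1$ near $\WF'(\chi)$. By \eqref{EqDA} and the sharp G\r{a}rding inequality, $\chi'^*(\sD A-2\nu S)\chi'\geq-C$. By \eqref{EqConj} with $T=\chi'$,
\[
 \|v-\chi'v\|_1\leq CM^{-1}\|v\|_1+\cO(h^\infty)\|u\|.
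\]
As $\sD A-2\nu S\in\cD^2$ and $S\asymp L$, the claim follows for large $M$.
\end{proof}

We use two commutants:
\[
 \text{(I)}\quad F(y)=\tfrac\pi2-\arctan y,\qquad\qquad\text{(II)}\quad F(y)=e^{-s\arsinh y},\quad s>0.
\]
In both cases $\eta=\sqrt{-F'}$ is admissible. Given $u$, let $f=(P-z)u$ and $f'=h^{-1}\chi f-iB_-u$. Then
\begin{equation}\label{EqCut}
 h^{-1}(P_0-z)\chi u=f'-iB_+u+\cO(h^\infty)\|u\|.
\end{equation}
Expanding the commutator gives, up to $\cO(h^\infty)\|u\|^2$,
\[
 -\la\sD F(Y)\chi u,\chi u\ra=2\gamma\la F(Y)\chi u,\chi u\ra+2\im\la F(Y)\chi u,f'\ra+2\re\la F(Y)\chi u,B_+u\ra.
\]
Let $0\leq\zeta\in\CIc((0,\infty))$ equal $1$ near $a(\WF'(B_+))$, and put $\tilde F(x)=\zeta(x)F(x/(hM))$. Then $F(Y)B_+=\tilde F(hA)B_++\cO(h^\infty)$. In case (I), $\tilde F$ is bounded in $\CIc$ uniformly in $h$ and $M$, and we put $F_*=1$. In case (II), with $M$ fixed, $h^{-s}\tilde F$ is bounded, and we put $F_*=h^s$. The sharp G\r{a}rding inequality now yields
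\begin{equation}\label{EqPair}
 -\la\sD F(Y)\chi u,\chi u\ra\leq2\gamma\la F(Y)\chi u,\chi u\ra+2|\la F(Y)\chi u,f'\ra|+ChF_*\|u\|^2.
\end{equation}

In case (II), put $G=e^{-\frac s2\arsinh Y}$. We have $G^{\pm1}\leq C\la A\ra^{s/2}$ and $A\in\cD^2$, so interpolation and duality give
\begin{equation}\label{EqG}
 C^{-1}\|u\|_{-s}\leq\|G^{\pm1}u\|\leq C\|u\|_s.
\end{equation}
Given $0<\gamma'<s\nu$, we can fix $M$ so that for every $N$,
\begin{equation}\label{EqLY}
 \mp\la\sD(G^{\pm2})\chi u,\chi u\ra\geq2\gamma'\|G^{\pm1}\chi u\|^2-C_N\|\chi u\|_{-N}^2-\cO(h^\infty)\|u\|^2.
\end{equation}
To see this, take $\gamma'<\gamma''<s\nu'$ and apply \eqref{EqPos} to $F=\pm e^{\mp s\arsinh y}$, for which $\la y\ra\eta^2=s|F|$. By \eqref{EqAbsA}, $M\la Y\ra\leq S+C+M$. So the main term of \eqref{EqPos} is at least
\[
 2\gamma''\|G^{\pm1}\chi u\|^2+c\|v\|_1^2-C\|v\|^2.
\]
By interpolation and the last part of Lemma~\ref{LemComm}, $C\|v\|^2\leq c\|v\|_1^2+C'\|\chi u\|_{-s-1}^2$. Finally, \eqref{EqG} gives $\|\chi u\|_{-s-1}\leq\ep\|G^{\pm1}\chi u\|+C_{\ep,N}\|\chi u\|_{-N}$ for every $\ep>0$, and \eqref{EqLY} follows.

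\subsection{Analysis at the trapped set}

We now deal with the error term $\|\chi u\|_{-N}$ in \eqref{EqLY}. In this subsection, functions are indexed by a sequence $h\to0$ and are bounded in some $\cH^r$. We write $w\approx0$ if $\|w\|_{r}\to0$ for some $r$. If $w\approx0$ is bounded in $\cH^r$, then by interpolation $\|w\|_{r'}\to0$ for \emph{every} $r'<r$; we use this without further comment.

Call $w$ \emph{concentrated} if $Bw\approx0$ for all $B\in\Psi_h^0$ with $\WF'(B)\cap K=\emptyset$. By Lemma~\ref{LemCalc}, this property is preserved by $\cD^k$, by $U(t)$ and by integer powers of $L$.

Continuous symbols act on concentrated sequences as follows. Given a possibly matrix-valued $b\in\mathcal C(K)$, choose $b_l\in\CIc(T^*X)$ converging uniformly to an extension of $b$ with the same supremum norm. Put $\hat b=\Op(b_{l(h)})$. By Lemma~\ref{LemCalc}(b) and a diagonal argument, we can let $l(h)\to\infty$ so slowly that for all $r$,
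\[
 \lim_{l\to\infty}\limsup_{h\to0}\|\hat b-\Op(b_l)\|_{\cH^r\to\cH^r}=0,\qquad\text{and so}\qquad\|\hat b\|_{\cH^r\to\cH^r}\leq\sup_K|b|+o(1).
\]
For a continuous section $\lambda=\sum c_i\,dq_i$ of $\cN^*$ over $K$, put $\hat\lambda=\sum\hat c_iZ_i$.

If $w$ is concentrated, then $\hat bw$ and $\hat\lambda w$ are independent of all choices modulo $\approx$. Indeed, an extension of $b=0$ is a uniform limit of symbols supported off $K$. If $\sum c_i\,dq_i=0$ on $K$, then $(c_i)$ is a uniform limit on $K$ of smooth coefficients which satisfy this relation on $\Gamma$. For these, $\sum c_iq_i$ vanishes to second order on $\Gamma$, so $\sum\Op(c_i)Z_i\in h^{1/2}\cD^2$.

By approximation from the smooth case we have, on concentrated sequences and for each fixed $t$,
\begin{equation}\label{EqRules}
\begin{gathered}
 \hat b\hat c\approx\widehat{bc},\qquad\hat b^*\approx\widehat{b^*},\qquad\hat\lambda\hat b\approx\hat b\hat\lambda\approx\widehat{b\lambda},\\
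 \hat b\,U(t)\approx U(t)\widehat{\varphi_t^*b},\qquad\hat\lambda\,U(t)\approx U(t)\widehat{\varphi_t^*\lambda}.
\end{gathered}
\end{equation}

Give $\cN$ the metric for which $\iota=(dq_i)_i$ is an isometric embedding of each fiber into Euclidean space; the bands do not depend on the metric. Let $\pi_-$ be the projection onto $E^-$ along $E^+$. Let $\Xi$ be the column of operators $\widehat{dq_i\circ\pi_-}$, and let $\Xi^kw$ be the tensor $(\Xi_{i_1}\cdots\Xi_{i_k}w)$. We have $\varphi_t^*(\iota\pi_-)=\Lambda_t\iota\pi_-$, where $\Lambda_t=\iota\,d\varphi_t\,(\iota|_{E^-})^*$ is a continuous matrix of norm $\|d\varphi_t|_{E^-}\|$. Hence, for concentrated $w$,
\begin{equation}\label{EqXi}
 \Xi^kU(t)w\approx U(t)\widehat{\Lambda_t^{\otimes k}}\,\Xi^kw.
\end{equation}
In the model $p=x\xi$, the operator $\Xi$ is $h^{1/2}D_x$. The next lemma expresses that $U(t)$ multiplies constant functions by $J_t^{-1/2}$.

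\begin{lemma}\label{LemConst}
For each even $r\geq0$ there are $N$ and $C$ with the following property. If $w$ is concentrated and bounded in $\cH^{1-r}$, and $\Xi w\approx0$, then for all $t\in\R$,
\[
 \limsup_{h\to0}\|U(t)w\|_{-N}\leq C\limsup_{h\to0}\big\|\widehat{J_t^{-1/2}}w\big\|_{-r}.
\]
\end{lemma}

\begin{proof}
Fix $t$ and $\rho\in K$. Constants denoted by $C$, or implicit in $\asymp$, are independent of $t$ and $\rho$; the required smallness of $h$ and of neighborhoods is not.

As $\Gamma$ is symplectic, there are symplectic coordinates $(x,x',\xi,\xi')$ near $\rho$, with $x\in\R^d$, in which $\Gamma=\{x=\xi=0\}$, the $\partial_{x_i}$ form an orthonormal basis of $E^+_\rho$, and the $\partial_{\xi_i}$ span $E_\rho^-$. Let $\cF$ be a microlocally unitary Fourier integral operator quantizing these coordinates \cite[Chapter~11]{Z}, followed by the unitary dilation which turns $h^{-1/2}x$ and $h^{1/2}D_x$ into $x$ and $D_x$. Let $\sA$ be the matrix of $d\varphi_t|_{E^+_\rho}$ in orthonormal bases. For functions $g$ on $\R^n$, put
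\[
 |g|_k=\|(1+|x|^2+|D_x|^2)^{k/2}g\|,\qquad\sT g(x,x')=J_t(\rho)^{-1/2}g(\sA^{-1}x,x').
\]

Let $k\in\mathbb Z$. We claim that for $v$ microlocalized in a small neighborhood $V$ of $\rho$, up to $\cO(h^\infty)\|v\|$,
\begin{equation}\label{EqModel}
 \|U(t)v\|_k\asymp|\sT\cF v|_k,\qquad\|v\|_k\asymp|\cF v|_k.
\end{equation}
The second relation is the case $t=0$ of the first. For $k\geq0$, the two sides of the first are comparable to the sums over $|\alpha|\leq k$ of $\|Z(t)^\alpha v\|$ and of $\|(\sA x,\sA^{-\top}D_x)^\alpha\cF v\|$, respectively. Near $\rho$, the functions $q_i\circ\tilde\varphi_t$ and the components of $(\sA x,\sA^{-\top}\xi)$ are smooth linear combinations of each other. At $\rho$, the coefficients form the matrix of $\iota$ in the adapted basis of $\cN_{\varphi_t(\rho)}$, and a left inverse of it. They are thus bounded by $C$ at $\rho$, hence on $V$. Their quantizations commute with the generators up to $\cO(h^{1/2})$, which proves \eqref{EqModel} for $k\geq0$. For $k<0$ we argue by duality. The test function may be multiplied by a microlocal cutoff to $V$, whose norm on each of the spaces involved is at most $1+o(1)$.

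For a function $g$ on $\R^n$, let $g_0(x')=\int g(x,x')e^{-\pi|x|^2}dx$. If the even integer $N\geq r$ is large in terms of $r$ and $d$, then
\begin{equation}\label{EqPoincare}
 |g_0|_{-N}\leq C|g|_{-r},\qquad|g-g_0|_{-N}\leq C|D_xg|_{-r-1}.
\end{equation}
The second bound is dual to the fact that a Schwartz function on $\R^d$ with integral zero is the divergence of a Schwartz vector field which depends linearly and continuously on it.

Apply this to $g=\cF Bw$, where $\WF'(B)\subset V$. Over $V\cap K$, the form $d\xi_i$ is the sum of a continuous combination of the $dq_j\circ\pi_-$ and of a form which vanishes at $\rho$. Since $\Xi w\approx0$, for any $\ep>0$ we can shrink $V$ so that
\[
 |D_xg|_{-r-1}\leq\ep\|Bw\|_{-r}+o(1).
\]
Now $\sT g_0=J_t(\rho)^{-1/2}g_0$, and $\sT$ is bounded for $|\cdot|_{-N}$ with a norm depending on $t$. Take $\ep$ small depending on $t$, and $V$ so small that $J_t$ varies by at most a factor $2$ on $V\cap K$. Then \eqref{EqModel} and \eqref{EqPoincare} give
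\[
 \|U(t)Bw\|_{-N}\leq CJ_t(\rho)^{-1/2}\|Bw\|_{-r}+o(1)\leq C\big\|B\widehat{J_t^{-1/2}}w\big\|_{-r}+o(1).
\]

Finally, choose finitely many such operators $B_i$ with $\sum|\sigma(B_i)|^2=1$ near $K$. If $w'$ is concentrated and bounded in $\cH^{1-r}$, then Lemma~\ref{LemCalc}(b) gives $\sum\|B_iw'\|_{-r}^2=\|w'\|_{-r}^2+o(1)$. Applied to the operators $B_i(-t)$, the same argument gives $\sum\|U(t)B_iw\|^2_{-N}=\|U(t)w\|^2_{-N}+o(1)$. It remains to square the local estimates and add them.
\end{proof}

\begin{prop}\label{PropCore}
Let $s,\gamma',G$ be as in \eqref{EqLY}. Suppose that $z\to0$ and $\gamma\to\gamma_*<\gamma'$, where $\gamma_*$ lies in no band. If $u$ is microlocalized in a compact subset of $O_1$, $\|Gu\|\leq1$, and $h^{-1}(P_0-z)u\approx0$, then $u\approx0$.
\end{prop}

\begin{proof}
By \eqref{EqG}, $u$ is bounded in $\cH^{-s}$. We have $P_0u\approx0$ and $Q_iu=h^{1/2}Z_iu\approx0$, so $u$ is concentrated by ellipticity. Duhamel's formula gives
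\begin{equation}\label{EqDuhamel}
 u\approx e^{itz/h}U(t)u\qquad\text{for each }t\in\R.
\end{equation}

We first show that $w=\Xi^ku\approx0$ if $k\nu>\gamma'$. Put $v(t)=U(-t)(\Xi^k)^*L^{-N}w$. This sequence is concentrated, and by taking $N$ large we make it bounded in $\cH^r$ with $r$ as large as we wish. By \eqref{EqRules},
\[
 v(t)\approx(\Xi^k)^*\bigl(\widehat{\Lambda_t^{\otimes k}}\bigr)^*U(-t)L^{-N}w.
\]
As $U(-t)$ is unitary, $\|v(t)\|_{-k}\leq Ce^{-k\nu t}+o(1)$ for $t\geq0$, with $C$ independent of $t$. The quadratic forms in \eqref{EqLY} are bounded on $\cH^r$ for large $r$, by Lemma~\ref{LemComm}. So we may replace $\chi v(t)$ by $v(t)$ there, and we obtain
\[
 \frac d{dt}\|G^{-1}v(t)\|^2=-\la\sD(G^{-2})v(t),v(t)\ra\leq-2\gamma'\|G^{-1}v(t)\|^2+Ce^{-2k\nu t}+o(1).
\]
The error is locally bounded in $t$. Gronwall's inequality and dominated convergence give $\|G^{-1}v(t)\|\leq Ce^{-\gamma't}+o(1)$. By \eqref{EqDuhamel},
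\[
 \|w\|_{-N}^2=\la u,v(0)\ra=e^{itz/h}\la Gu,G^{-1}v(t)\ra+o(1).
\]
Thus $\limsup\|w\|^2_{-N}\leq Ce^{(\gamma_*-\gamma')t}$ for every $t\geq0$, so $w\approx0$.

We now descend in $k$. Suppose that $\Xi^{k+1}u\approx0$, and let $w=\Xi^ku$. By \eqref{EqXi} and \eqref{EqDuhamel},
\[
 w\approx e^{itz/h}U(t)\widehat{\Lambda_t^{\otimes k}}w,\qquad\Xi\,\widehat{\Lambda_t^{\otimes k}}w\approx0.
\]
Apply Lemma~\ref{LemConst} to the components of $\widehat{\Lambda_t^{\otimes k}}w$, with $r\geq s+k+1$. This gives
\[
 \limsup\|w\|_{-N}\leq Ce^{\gamma_*t}\Theta_k(t)\limsup\|w\|_{-r}\qquad\text{for all }t\in\R.
\]
Since $\gamma_*\notin[\gamma_k^-,\gamma_k^+]$, the factor $e^{\gamma_*t}\Theta_k(t)$ tends to $0$ as $t\to\infty$ or as $t\to-\infty$. Hence $w\approx0$. The case $k=0$ is the proposition.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
\emph{Step 1.} We show that if $s>0$ and $\max\cI<s\numin$, then for small $h$ and $|\re z|$,
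\begin{equation}\label{EqSob}
 \|R(z)\|_{\cH^s\to\cH^{-s}}\leq Ch^{-1},\qquad\gamma\in\cI.
\end{equation}
In Section~\ref{SubsecComm}, choose the rate so close to $\numin$ that \eqref{EqLY} holds with some $\gamma'>\max\cI$. We claim that, with $f=(P-z)u$,
\begin{equation}\label{EqAniso}
 \|G\chi u\|+h^{s/2}\|u\|\leq Ch^{-1}\|f\|_s.
\end{equation}
Otherwise there are sequences $h\to0$, $z\to0$, $\gamma\to\gamma_*\in\cI$ and $u$ for which the left hand side equals $1$ while $\|f\|_s=o(h)$. Then $\|f'\|_s\to0$ by \eqref{EqIn}, and $\|B_+u\|_{-s-1}\leq Ch^{1/2}$ by Lemma~\ref{LemCalc}(c). By \eqref{EqCut}, Proposition~\ref{PropCore} applies to $\chi u$, so $\|\chi u\|_{-s-1}\to0$. Now \eqref{EqPair}, \eqref{EqG} and \eqref{EqLY} give
\[
 2(\gamma'-\gamma)\|G\chi u\|^2\leq C\|\chi u\|^2_{-s-1}+C\|f'\|_s+Ch\to0.
\]
By \eqref{EqOut} and \eqref{EqG},
\[
 h^{s/2}\|u\|\leq Ch^{s/2}\|\chi u\|+o(1)\leq C\|G\chi u\|+o(1)\to0.
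\]
This contradiction proves \eqref{EqAniso}. Together with \eqref{EqOut2} and \eqref{EqG}, it gives $\|u\|_{-s}\leq Ch^{-1}\|f\|_s$.

The pair $(-P^*,-\bar z)$ satisfies our hypotheses with the same $\gamma$. It also has the same $\numin$ and the same bands, because $d\varphi_{-t}|_{E^\mp}$ is the transpose of $d\varphi_t|_{E^\pm}$. So the Fredholm operator $P-z$ and its adjoint are both injective, and \eqref{EqSob} follows.

\emph{Step 2.} We prove \eqref{EqMain} for bounded $\gamma\leq0$, using the commutant (I) with $M=4^jM_0$. Here $\eta=(1+y^2)^{-1/2}$. By Lemma~\ref{LemComm}, $\eta(Y)$ is bounded on $\cH^s$ for $|s|\leq2$, uniformly in $j$. By \eqref{EqChain} with $T=L$, the operator $F(Y)$ is bounded on $\cH^2$. It is therefore bounded on $\cH^{\pm1}$ and on $\cB^*$, uniformly in $j$.

With $v=\eta(Y)\chi u$ we have $\chi u=(1+M^{-2}A^2)\eta(Y)v$, and hence
\[
 \|\Pi_j\chi u\|\leq C2^{-j}\|\eta(Y)v\|_1+CM^{-2}2^{3j}\|A^2\eta(Y)v\|_{-3}\leq C2^{-j}\|v\|_1.
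\]
Moreover, $\|v\|^2\leq\ep\|v\|_1^2+C_\ep\|u\|_{-1}^2$. The term containing $\gamma$ in \eqref{EqPair} is non-positive. So \eqref{EqPos}, \eqref{EqPair} and \eqref{EqIn} give
\[
 \|\Pi_j\chi u\|^2\leq Ch^{-1}\|u\|_{\cB^*}\|f\|_\cB+C\|u\|_{-1}^2+Ch\|u\|^2.
\]
We have $h\|u\|^2\leq Ch(\log h^{-1})\|u\|_{\cB^*}^2$ and $h^{1/2}\|\chi u\|_1\leq C\|\chi u\|_{\cB^*}$. Taking the supremum over $j$ and using \eqref{EqOut}, we obtain
\begin{equation}\label{EqAlmost}
 \|u\|_{\cB^*}\leq Ch^{-1}\|f\|_\cB+C\|u\|_{-1}.
\end{equation}
By \eqref{EqSob} with $s=1$, this implies $\|R(z)\|_{\cH^1\to\cB^*}\leq Ch^{-1}$. The same bound for $-P^*$ gives, by duality, $\|R(z)\|_{\cB\to\cH^{-1}}\leq Ch^{-1}$. Inserting this into \eqref{EqAlmost} yields $\|R(z)\|_{\cB\to\cB^*}\leq Ch^{-1}$, as required.

\emph{Step 3.} Let $\nu$ be as in the theorem. If $\gamma_1>0$ lies in no band, choose $s$ with $\gamma_1/\numin<s<\gamma_1/\nu$. Then \eqref{EqSob} implies \eqref{EqMain} for $\gamma$ near $\gamma_1$. By compactness, it only remains to treat $0\leq\gamma\leq\gamma_1$ for one fixed $\gamma_1\in(0,\gamma_0^-)$.

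Consider the rectangle $|\re z|\leq\delta$, $0\leq\gamma\leq\gamma_1$, and a point $z_0$ in it with $|\re z_0|\leq\delta/2$. The holomorphic function
\[
 z\mapsto h\,e^{-(z-z_0)^2/h^2}\,2^{-i(j+k)z/(\nu h)}\,\Pi_jR(z)\Pi_k
\]
is bounded on the horizontal sides by what we have proved. On the vertical sides it is exponentially small, since $R(z)$ is polynomially bounded by \eqref{EqSob}. The maximum principle gives \eqref{EqMain} at $z_0$.

Finally, \eqref{EqAH} follows from \eqref{EqMain} because $2^{j+k}\leq C/h$, and \eqref{EqL2} follows from $\|R(z)\|\leq Ch^{-1}\sum_{j\leq j_h}4^{j\gamma/\nu}$.
\end{proof}

\begin{rmk}
For real $z$, \eqref{EqAH} and ellipticity at fiber infinity bound $hR(z)$ by $C\log h^{-1}$ as a map $L^2\to H_h^m$, and by $C(\log h^{-1})^{1/2}$ as a map $\cB\to H^m_h$ or $L^2\to\cB^*$. By a Neumann series, \eqref{EqAH} is therefore stable under perturbations of $P$ whose norm $H_h^m\to L^2$ is at most $ch/\log h^{-1}$. In particular it holds for families $P_h(z)$ depending nonlinearly on $z$, with $\re z$ fixed and $\im z=\cO(h^2)$, as in \cite{HV}.
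\end{rmk}

\section{Lower bounds on the resolvent}

In this section we assume that $dp\neq0$ on $K$.

\subsection{Notation for Gaussian beams}

Near a point of $K$, the operator $P_0$ is microlocally unitarily equivalent to $hD_{y_1}$ on $\R_{y_1}\times\R^{n-1}_{y'}$; see \cite[Chapter~12]{Z}. After a translation in phase space, any nearby point $\rho_1\in\Sigma$ corresponds to the origin. Fix a small $\tau>0$. For $z=\cO(h)$ and $\vartheta\in\CIc((-2\tau,2\tau))$, let $e_\vartheta\in L^2(X)$ correspond to
\[
 h^{-(n-1)/4}\vartheta(y_1)e^{izy_1/h}e^{-|y'|^2/(2h)}.
\]
These are the short beams of \cite{DW}. The following properties are read off from the model. They hold uniformly in $\rho_1$ and $z$, modulo $\cO(h^\infty)$.

\begin{itemize}[leftmargin=0.8cm]
\item $(P_0-z)e_\vartheta=-ihe_{\vartheta'}$, and $e^{itz/h}U(t)e_\vartheta=e_{\vartheta(\cdot-t)}$ whenever the right hand side is defined.
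\item $\|e_\vartheta\|\leq C$, and $\la e_\vartheta,e_{\tilde\vartheta}\ra\geq c>0$ if $\vartheta,\tilde\vartheta\geq0$ and $\vartheta\tilde\vartheta\not\equiv0$.
\item For every $\beta'<\frac12$, the beam $e_\vartheta$ is microlocalized within distance $h^{\beta'}$ of the segment $\{\varphi_t(\rho_1)\colon t\in\supp\vartheta\}$.
\item If $\rho_1\in K$, then $e_\vartheta$ is bounded in every $\cH^s$. Indeed, the $q_i$ then vanish on the segment, so the $Z_i$ are combinations of $1$, $h^{-1/2}y'$ and $h^{1/2}D_y$ with coefficients in $\Psi_h^0$.
\end{itemize}

\subsection{Statement and proof of the lower bounds}

\begin{thm}\label{ThmLower}
Assume (A1)--(A3) and $dp\neq0$ on $K$. Let $\cI$ be as in Theorem~\ref{ThmMain}, and let $h$ be small.
\begin{enumerate}[leftmargin=0.8cm]
\item There is $c>0$ such that for all positive weights with $\frac12\leq\omega_{j+1}/\omega_j\leq2$,
\[
 \sup_{z\in[-h,h]}\|\Omega R(z)\Omega\|\geq ch^{-1}\sum_{j\leq j_h}\omega_j^2.
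\]
\item There are $\theta,c>0$ and $B\in\Psic$, with $\ell>0$ on $\WF'(B)$, such that
\[
 \|BR(z)B\|\geq ch^{-1-\theta\gamma},\qquad|\re z|\leq h,\quad0\leq\gamma\in\cI.
\]
If $d=1$ and $\|d\varphi_t|_{T\Gamma}\|\leq C_\ep e^{(\numin+\ep)|t|}$ on $K$ for all $\ep>0$, then $\theta$ may be any number less than $1/\numin$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1)]
Let $g$ be a normalized beam with $\rho_1\in K$ and $z=0$. Then $\|Pg\|\leq Ch$, and $g$ is bounded in every $\cH^s$. We claim that for some $z\in[-h,h]$,
\begin{equation}\label{EqDensity}
 |\im\la R(z)g,g\ra|\geq ch^{-1}.
\end{equation}
For bounded $z$ with $\im z\geq C_1h$ and $C_1$ large, the sharp G\r{a}rding inequality and ellipticity at fiber infinity give $\|R(z)\|\leq C/\im z$. Together with \eqref{EqSob}, this shows that $\Phi_h(\zeta)=h\la R(h\zeta)g,g\ra$ is holomorphic and uniformly bounded for $|\zeta|<\delta/h$, $\im\zeta>-\gamma_0^-/2$. If the claim fails, a subsequence converges to a bounded holomorphic function on this half plane which is real on $[-1,1]$. By reflection and Liouville's theorem, the limit is constant. This is impossible, since for $\im\zeta\geq C_1$,
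\[
 \zeta\Phi_h(\zeta)=-1+\la R(h\zeta)Pg,g\ra=-1+\cO(1/\im\zeta).
\]

Fix $z$ as in \eqref{EqDensity}, and put $R=R(z)$ and $u=Rg$. Then $\|hu\|_{\cB^*}\leq C$ and $\WF(u)\subset\Sigma$. We now move the source $g$ to the $k$-th shell. Let $W_k=(1+4^{-k}L)^{-1}$ and
\[
 f_k=g-(P_0-z)\chi W_k\chi u,\qquad0\leq k\leq j_h.
\]
Since $P=P^*=P_0$ microlocally on $\WF'(\chi)$,
\begin{equation}\label{EqSame}
 (R-R^*)(f_k-g)=\cO(h^\infty).
\end{equation}
We claim that $\|f_k\|_s\leq C2^{ks}$ for $s=\pm\frac32$. Modulo $\cO(h^\infty)$,
\[
 f_k=\chi(1-W_k)g+i\Bigl(\chi(\sD W_k)\chi+[\sD\chi,W_k]\chi+W_k(\sD\chi)\chi+\chi W_k\sD\chi\Bigr)hu.
\]
The first term is $\cO(4^{-k})$ in every $\cH^s$. For the others we use
\[
 \|W_k\|_{\cB^*\to\cH^r}\leq C2^{kr}\quad(0<r<2),\qquad\|W_k\|_{\cH^s\to\cH^{s+r}}\leq C2^{kr}\quad(0\leq r\leq2).
\]
Both $\sD W_k$ and $[\sD\chi,W_k]$ have the form $4^{-k}W_kTW_k$ with $T\in\cD^2$. So they map $\cB^*\to\cH^s$ with norm at most $C2^{ks}$ for $s=\pm\frac32$. The operators $(\sD\chi)\chi$ and $\sD\chi$ are microsupported off $K$. As $\WF(u)\subset\Sigma$, Lemma~\ref{LemCalc}(c) shows that they map $hu$ to functions which are $\cO(1)$ in $L^2$ and $\cO(h^{3/4})$ in $\cH^{-3/2}$. Since $h\leq C4^{-k}$, the claim follows. Thus $\|\Pi_jf_k\|\leq C2^{-3|j-k|/2}$.

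Normalize $\sum\omega_k^2=1$, and let $f=\sum\omega_k^2f_k$. Then
\[
 \omega_j^{-1}\|\Pi_jf\|\leq C\sum_k2^{-|j-k|/2}\omega_k,
\]
so $\|\Omega^{-1}f\|\leq C$ by Young's inequality. By \eqref{EqDensity}, \eqref{EqSame} and the skew-adjointness of $R-R^*$,
\[
 ch^{-1}\leq|\la(R-R^*)f,f\ra|\leq C\|\Omega R\Omega\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (2)]
We adapt the long beam construction of \cite{DW} to a trajectory which passes close to $K$ and escapes in both directions. Let $\rho\in K$ and $0<\beta<\beta'<\frac12$. By \eqref{EqEscape}, the Hessian of $a$ on $\cN$ increases strictly along the linearized flow. It is therefore positive on $E^+$ and negative on $E^-$. Since $\cN_\rho\subset\ker dp$, there is $\rho_1\in\Sigma$ with
\[
 a(\rho_1)=0,\qquad\operatorname{dist}(\rho_1,\rho)\asymp\ell(\rho_1)^{1/2}\asymp h^\beta.
\]
Write $\rho(t)=\tilde\varphi_t(\rho_1)$. Let $t_\pm>0$ be the first times at which $\ell(\rho(\pm t_\pm))=\ep_0$, where $\ep_0$ is so small that $\rho(t)\in O_1$ for $-t_-\leq t\leq t_++2\tau$. From $|\sH_p\ell|\leq C\ell$ and \eqref{EqEscape} we get
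\begin{equation}\label{EqTimes}
 c\beta\log h^{-1}-C\leq t_\pm\leq\beta\nu^{-1}\log h^{-1}+C.
\end{equation}

We show that the parameters can be chosen so that, for $-t_-\leq t\leq t_+$, the function $U(t)e_\vartheta$ is microlocalized within $o(1)$ of $\rho(t+\supp\vartheta)$, uniformly modulo $\cO(h^\infty)$. Use a metric compatible with the symplectic form, fix $t_0\geq1$, and define increasing radii by
\[
 r_0=h^{\beta'},\qquad r_{\pm(l+1)}=3\,\|d\tilde\varphi_{\pm t_0}(\rho(\pm lt_0))\|\,r_{\pm l}.
\]
While these are small, $\tilde\varphi_{\pm t_0}$ maps the ball of radius $r_{\pm l}$ about $\rho(\pm lt_0)$ into the ball of radius $r_{\pm(l+1)}/2$ about $\rho(\pm(l+1)t_0)$. Take cutoffs to the flowouts of these balls over the times in $\supp\vartheta$; they are bounded in the class of symbols which lose $h^{-\beta'}$ per derivative. Apply Egorov's theorem for the fixed time $t_0$ to these cutoffs, $\cO(\log h^{-1})$ times in succession. This proves the localization, provided that the radii are $o(1)$ up to the times $\pm t_\pm$.

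In general, the radii are $\cO(h^{\beta'-C\beta})$ by \eqref{EqTimes}, so it suffices to take $\beta$ small. Then, for some $\theta>0$,
\begin{equation}\label{EqTheta}
 t_++t_-\geq\theta\log h^{-1}-C.
\end{equation}

Under the additional hypothesis, we choose $\rho$ more carefully. The minimal growth rate $\numin$ of the additive cocycle $\log J_t$ is attained by an ergodic measure. By Birkhoff's theorem, there is thus $\rho\in K$ with $t^{-1}\log J_t(\rho)\to\numin$ as $t\to\pm\infty$. Given $\ep>0$, take $\nu=\numin-\ep$, and take $t_0$ so large that $4\|d\varphi_{\pm t_0}\|\leq e^{\ep t_0}J_{\pm t_0}^{\pm1}$ on $K$. Then
\[
 \prod_{0\leq i<l}4\|d\varphi_{\pm t_0}(\varphi_{\pm it_0}(\rho))\|\leq Ce^{(\numin+2\ep)lt_0}.
\]
Hence $\rho(t)$ stays close to $\varphi_t(\rho)$, and the radii are $\cO(h^{\beta'-\beta})$, for
\[
 |t|\leq t'=\beta(\numin+2\ep)^{-1}\log h^{-1}-C.
\]
By \eqref{EqTimes}, $t'\leq t_\pm\leq t'+\cO(\ep)\log h^{-1}$, so the final radii are $\cO(h^{\beta'-\beta-\cO(\ep)})$. Taking $\beta$ close to $\frac12$ and then $\ep$ small, we obtain the localization, together with \eqref{EqTheta} for any given $\theta<1/\numin$.

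Now let $0\leq\vartheta_0\in\CIc((0,\tau))$ be non-zero, and let $\vartheta(y)=\int_{y-\tau}^y\vartheta_0$. Put $V=e^{i\tau z/h}U(\tau)$ and $k_\pm=\lfloor t_\pm/\tau\rfloor$, and define
\[
 u=\sum_{-k_-\leq k<k_+}V^ke_\vartheta,\qquad f_\pm=-ihV^{\pm k_\pm}e_{\vartheta_0},\qquad g=V^{k_+-2}e_{\vartheta_0}.
\]
The sum telescopes, so that $(P-z)u=f_--f_++\cO(h^\infty)$. By \eqref{EqEscape}, $a$ increases along $\rho(t)$, at a rate bounded below near $t=t_+$. So only the terms $k=k_+-3$ and $k=k_+-2$ contribute to $\la u,g\ra$, and
\[
 |\la u,g\ra|\geq ce^{2\gamma t_+},\qquad\|g\|\leq Ce^{\gamma t_+},\qquad\|f_-\|\leq Che^{-\gamma t_-}.
\]

It suffices to argue along sequences for which $\rho(k_+\tau)$ converges; the limit lies in $K_+\setminus K$. The forward trajectories from $\WF(f_+)$ then leave $\Sigma$ without meeting $\WF(g)$, because a periodic orbit in $\Sigma$ would lie in $K$. Since $R(z)$ is polynomially bounded, propagation of singularities for $-P^*$ gives $\la f_+,R(z)^*g\ra=\cO(h^\infty)$. Therefore
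\[
 \la R(z)f_-,g\ra=\la u,g\ra+\cO(h^\infty).
\]
Both $f_-$ and $g$ are microlocalized in a fixed compact subset of $\Sigma\setminus K$. If $B=1$ microlocally near this set, we conclude that $\|BR(z)B\|\geq ch^{-1}e^{\gamma(t_++t_-)}$. By \eqref{EqTheta}, this proves the theorem.
\end{proof}

\end{document}
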